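\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cl}{{\mathcal C}}
\DeclareMathOperator{\dv}{div}

\title{An elementary proof of the doubling inequalities for the Lam\'e system with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch, Lin and Wang obtained a doubling inequality and a bound on the vanishing order for solutions of the Lam\'e system in dimension $n\ge2$, with $\mu$ Lipschitz and $\lambda$ merely bounded. We give a short, self-contained proof of both. The system is factored through the Dirac operator, and one first order Carleman inequality, which comes from a single integration by parts, is applied to each factor.
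\end{abstract}

\section{Introduction}\label{sec1}

We work in a connected open set $\Omega\subset\R^n$, $n\ge2$, containing the origin. The coefficients $\mu\in C^{0,1}(\Omega)$ and $\lambda,\rho\in L^\infty(\Omega)$ are subject to
\begin{equation}\label{coef}
\begin{cases}
\mu\ge\delta_0,\qquad \lambda+2\mu\ge\delta_0,\\
\|\mu\|_{L^\infty}+\|\nabla\mu\|_{L^\infty}+\|\lambda\|_{L^\infty}\le M_0,\qquad \|\rho\|_{L^\infty}\le M_0,
\end{cases}
\end{equation}
where $\delta_0,M_0>0$. By a solution we mean a vector field $u\in H^1_{loc}(\Omega;\R^n)$ such that, in the sense of distributions,
\begin{equation}\label{lame}
\dv\big(\mu(\nabla u+(\nabla u)^t)\big)+\nabla(\lambda\dv u)+\rho u=0\quad\text{in }\Omega .
\end{equation}

Strong unique continuation for the Lam\'e system was proved by Alessandrini and Morassi \cite{AM} for $\lambda,\mu\in C^{1,1}$, by Lin, Nakamura and Wang \cite{LNW} for $\lambda,\mu\in C^{0,1}$, and by Lin, Nakamura, Uhlmann and Wang \cite{LNUW} under \eqref{coef}. Doubling inequalities involving $u$ alone were established in \cite{AMRV} for $\lambda,\mu\in C^{2,1}$, and then by Koch, Lin and Wang \cite{KLW} under \eqref{coef}.

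The proof in \cite{KLW} is the only one we know at this regularity. It starts from a coupled second order system for $u$ and $\mu^{-1}(\lambda+2\mu)\dv u$. Its main tool, adapted from \cite{KT}, is a Carleman estimate for the equation $\Delta u+\nabla f=g$. That estimate is obtained by solving an auxiliary elliptic problem and expanding in spherical harmonics, and its weights must satisfy a spectral gap condition. An interior estimate for the second order system is taken from \cite{LNUW}.

Our purpose is to reach the same conclusions without any of these tools. We write \eqref{lame} as a pair of first order inequalities for the Dirac operator, so that no term in divergence form is left. We then need only a Caccioppoli inequality and the elementary Lemma~\ref{carleman}, both proved below. One explicit weight handles all radii, with no smallness assumption.

Several ingredients come from earlier work. First order reductions of the Lam\'e system were used in the plane by Lin and Wang \cite{LW} and, for bounded $\lambda$, by Escauriaza \cite{Es}. Closest to ours is Eller's factorization into two div--curl systems, for $n=3$ and $C^1$ coefficients \cite{El}; see also Yu \cite{Yu}. Keeping $(\lambda+2\mu)\dv u$ together as one unknown is an idea used in \cite{LNUW,KLW}. Lemma~\ref{carleman} is known: it appears, with essentially the same proof, in Cassano \cite[Lemma~2.2]{Ca}, and related inequalities are in Enblom \cite{En}. Deriving doubling from a term in the Carleman estimate that depends on the inner radius of the support is an idea we take from Bakri \cite{Ba}. What we add is a way of combining these: the weight \eqref{weight} allows Lemma~\ref{carleman} to be used for both factors with no loss at the inner radius.

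To state the results, let $B_r(x_0)$ be the open ball with center $x_0$ and radius $r$, and put $B_r=B_r(0)$. We write $\|\cdot\|_U$ for the norm of $L^2(U)$ and $\|\cdot\|$ for that of $L^2(\R^n)$. Constants $C,C_1,C_2$ are positive and depend only on $n$, $M_0$, $\delta_0$. Let $0<3R\le1$ and $B_{3R}\subset\Omega$. For a nontrivial solution $u$ set
\[
m=\ln\frac{\|u\|_{B_{2R}\setminus B_R}}{\|u\|_{B_R\setminus B_{R/2}}},\qquad m_*=\max\{m,1\}.
\]
The proof will show that neither norm is zero.

\begin{theorem}\label{thm1}
Every nontrivial solution satisfies
\begin{equation}\label{vanish}
\|u\|_{B_r}\ge\Big(\frac r{2R}\Big)^{Cm_*}\|u\|_{B_{2R}}\qquad\text{for }0<r\le R .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Every nontrivial solution satisfies
\begin{equation}\label{double}
\|u\|_{B_{2r}(x_0)}\le e^{Cm_*}\|u\|_{B_r(x_0)}\qquad\text{for }|x_0|\le R/2,\quad 0<r\le R/2 .
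\end{equation}
In particular this holds whenever $B_{2r}(x_0)\subset B_{R/2}$.
\end{theorem}

These are Theorems~1.1 and~1.2 of \cite{KLW}. There they are printed with $m$ in place of $m_*$ and $r/R$ in place of $r/(2R)$. The appendix shows that these two adjustments only repair degenerate cases in which the printed inequalities fail.

\section{Reduced system}\label{sec2}

Let $\Cl$ be the real Clifford algebra with generators $e_1,\dots,e_n$ and relations $e_je_k+e_ke_j=-2\delta_{jk}$. We declare the $2^n$ products $e_{j_1}\cdots e_{j_l}$, $j_1<\dots<j_l$, to be an orthonormal basis, and identify $\xi\in\R^n$ with $\sum\xi_je_j$. Left multiplication by $e_j$ permutes the basis up to signs and has square $-1$, so it is skew-symmetric. It follows that $|\xi v|=|\xi||v|$ for $\xi\in\R^n$ and $v\in\Cl$.

The Dirac operator $D=\sum e_j\partial_j$ is formally symmetric, and $D^2=-\Delta$. Hence $\|Dv\|=\|\nabla v\|$ for $v\in H^1(\R^n;\Cl)$. For a scalar function $f$ we have $D(fv)=fDv+(\nabla f)v$.

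Given a solution $u=\sum u_je_j$, define
\[
W=\mu Du-(\lambda+\mu)\dv u .
\]
Since $Du=-\dv u+\sum_{j<k}(\partial_ju_k-\partial_ku_j)e_je_k$, we obtain $W$ from $Du$ by multiplying the scalar component by $\lambda+2\mu$ and the other components by $\mu$. Therefore
\begin{equation}\label{red1}
\langle W,Du\rangle\ge\delta_0|Du|^2,\qquad \delta_0|Du|\le|W|\le C|\nabla u| .
\end{equation}
Because $\mu$ is Lipschitz, the Leibniz rule may be applied to $\mu$ times an $L^2_{loc}$ function. It gives
\[
DW=(\nabla\mu)Du-\mu\Delta u-\nabla\big((\lambda+\mu)\dv u\big),
\]
and it turns \eqref{lame} into
\[
\mu\Delta u+\nabla\big((\lambda+\mu)\dv u\big)=(\dv u)\nabla\mu-(\nabla u+(\nabla u)^t)\nabla\mu-\rho u .
\]
Thus $DW\in L^2_{loc}(\Omega)$ and
\begin{equation}\label{red2}
|DW|\le C(|\nabla u|+|u|).
\end{equation}
The inequalities \eqref{red1} and \eqref{red2} form our reduced system. Their first consequence is Caccioppoli's inequality with an arbitrary weight.

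\begin{lemma}\label{cacc}
For every real $\psi\in C_0^\infty(\Omega)$,
\[
\|\psi\nabla u\|\le C\big\|(|\psi|+|\nabla\psi|)u\big\| .
\]
\end{lemma}

\begin{proof}
Put $Y=\|\psi\nabla u\|$ and $Z=\|(|\psi|+|\nabla\psi|)u\|$. By \eqref{red1}, the symmetry of $D$ and \eqref{red2},
\begin{align*}
\delta_0\|\psi Du\|^2&\le\int\langle W,\psi^2Du\rangle\\
&=\int\langle DW,\psi^2u\rangle-2\int\psi\langle W,(\nabla\psi)u\rangle\le C(Y+Z)Z .
\end{align*}
Also $Y\le\|\nabla(\psi u)\|+Z=\|D(\psi u)\|+Z\le\|\psi Du\|+2Z$. Hence $Y^2\le C(Y+Z)Z$, and so $Y\le CZ$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

In this section $s=|x|$, and functions of $s$ are regarded as radial functions on $\R^n\setminus\{0\}$. We write
\[
L\varphi=s^{-1}(s\varphi')' .
\]

\begin{lemma}\label{carleman}
Let $\varphi\in C^\infty(0,\infty)$ be real. If $v\in L^2(\R^n;\Cl)$ has compact support in $\R^n\setminus\{0\}$ and $Dv\in L^2$, then
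\[
\int(L\varphi)\,e^{2\varphi}|v|^2\le\int e^{2\varphi}|Dv|^2 .
\]
\end{lemma}

\begin{proof}
After mollification we may take $v$ smooth. The Clifford relations give
\[
xD=\Gamma-x\cdot\nabla,\qquad \Gamma=\sum_{j<k}e_je_k(x_j\partial_k-x_k\partial_j).
\]
Each term of $\Gamma$ is a product of two commuting skew-symmetric operators, so $\Gamma$ is symmetric. It commutes with $x\cdot\nabla$ and with radial functions. For $w=s^{-1}e^\varphi v$ we therefore have
\[
e^\varphi|Dv|=s^{-1}e^\varphi|xDv|=|(P-S)w|,
\]
where $P=x\cdot\nabla+\frac n2$ is skew-symmetric and $S=\Gamma+s\varphi'+\frac n2-1$ is symmetric. Since $PS-SP=s(s\varphi')'=s^2L\varphi$,
\[
\|(P-S)w\|^2\ge-2\int\langle Pw,Sw\rangle=\int\langle(PS-SP)w,w\rangle=\int(L\varphi)e^{2\varphi}|v|^2 .\qedhere
\]
\end{proof}

For parameters $A\ge1$, $\tau\ge e^A$ and $0<\varepsilon<1$ we choose the decreasing weight
\begin{equation}\label{weight}
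\varphi(s)=\tau\int_s^1e^{-At}\,\frac{dt}t+\frac\varepsilon s .
\end{equation}
Then
\[
\kappa:=L\varphi=\kappa_1+\kappa_2,\qquad \kappa_1=\frac{A\tau e^{-As}}s,\qquad\kappa_2=\frac\varepsilon{s^3}.
\]
The term $\kappa_1$ will absorb the right side of \eqref{red2}. The term $\kappa_2$ will match the cut-off error at $s\sim\varepsilon$. For $\varepsilon\le s\le1$ we have $\tau e^{-As}\ge1$ and $|\varphi'|=\kappa_1/A+\varepsilon/s^2$. In this range, therefore,
\begin{equation}\label{kappa}
1\le\frac As\le\kappa_1\le\kappa\le\frac{2A\tau}{s^2},\qquad 1+|\varphi'|\le\frac{3\kappa}A .
\end{equation}

Let $v$ be as in Lemma~\ref{carleman} and supported in $\{\varepsilon<s<1\}$. The lemma says that
\begin{equation}\label{C1}
\|\kappa^{1/2}e^\varphi v\|\le\|e^\varphi Dv\| .
\end{equation}
Moreover $L\ln\kappa_1=-A/s\ge-\kappa$ and $L\ln\kappa_2=0$, so $L(\varphi+\frac12\ln\kappa_j)\ge\kappa/2$ on the support of $v$. With the weight $\varphi+\frac12\ln\kappa_j$ the lemma thus gives
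\[
\frac12\int\kappa\kappa_je^{2\varphi}|v|^2\le\int\kappa_je^{2\varphi}|Dv|^2,\qquad j=1,2 .
\]
Adding these two inequalities, we get
\begin{equation}\label{C2}
\|\kappa e^\varphi v\|\le\sqrt2\,\|\kappa^{1/2}e^\varphi Dv\| .
\end{equation}

We next apply \eqref{C2} to $u$ and \eqref{C1} to $W$.

\begin{lemma}\label{key}
There is $A=A(n,M_0,\delta_0)\ge1$ such that, for all $\tau\ge e^A$ and $0<\varepsilon<1$, every solution $u$ and every real $\chi\in C_0^\infty(\Omega\cap\{\varepsilon<s<1\})$,
\begin{equation}\label{main}
\|\kappa e^\varphi\chi u\|\le C\big\|e^\varphi|\nabla\chi|(\kappa^{1/2}|u|+|\nabla u|)\big\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the norm on the right of \eqref{main}. With constants independent of $A$, $\tau$ and $\varepsilon$,
\begin{align*}
\|\kappa e^\varphi\chi u\|
&\le C\|\kappa^{1/2}e^\varphi\chi W\|+CE&&\text{by \eqref{C2}, \eqref{red1}}\\
&\le C\|e^\varphi D(\chi W)\|+CE&&\text{by \eqref{C1}}\\
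&\le C\|e^\varphi\chi(|\nabla u|+|u|)\|+CE&&\text{by \eqref{red2}, \eqref{red1}}\\
&\le C\|(1+|\varphi'|)e^\varphi\chi u\|+CE&&\text{by Lemma~\ref{cacc}, }\psi=e^\varphi\chi\\
&\le CA^{-1}\|\kappa e^\varphi\chi u\|+CE&&\text{by \eqref{kappa}.}
\end{align*}
In the fourth line we also used $\kappa\ge1$. It remains to take $A\ge2C$.
\end{proof}

From now on $A$ is fixed. Both theorems will follow by rescaling the next statement.

\begin{proposition}\label{unit}
Let $\overline{B_1}\subset\Omega$, let $u$ be a solution, and put $I(r)=\|u\|_{B_r}$. Suppose that $I(2/3)>0$ and set $N=1+\ln\big(I(1)/I(2/3)\big)$. Then
\begin{align}
I(2r)&\le e^{CN}I(r)&&\text{for }0<r\le1/3,\label{u1}\\
I(r)&\ge r^{CN}I(1)&&\text{for }0<r\le1/2.\label{u2}
\end{align}
\end{proposition}

\begin{proof}
Let $0<\varepsilon\le1/9$. Take $\chi\in C_0^\infty(\{\varepsilon<s<7/8\})$ with $\chi=1$ for $2\varepsilon\le s\le3/4$ and $|\nabla\chi|\le C/s$. Lemma~\ref{cacc} gives
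\[
\|\nabla u\|_{B_{2\varepsilon}}\le C\varepsilon^{-1}I(3\varepsilon),\qquad\|\nabla u\|_{B_{7/8}}\le CI(1).
\]
Since $\varphi$ decreases and $\kappa^{1/2}\le C\tau/s$, the right side of \eqref{main} is at most
\[
C\tau\big(\varepsilon^{-2}e^{\varphi(\varepsilon)}I(3\varepsilon)+e^{\varphi(3/4)}I(1)\big).
\]
On the left side we use
\begin{align*}
\kappa e^\varphi&\ge6^{-3}\varepsilon^{-2}e^{\varphi(6\varepsilon)}&&\text{for }2\varepsilon\le s\le6\varepsilon,\\
\kappa e^\varphi&\ge e^{\varphi(2/3)}&&\text{for }2\varepsilon\le s\le2/3 .
\end{align*}
Both lower bounds are at most $\varepsilon^{-2}e^{\varphi(\varepsilon)}$. So we may add the missing ball $B_{2\varepsilon}$ at the cost of a larger constant, and we obtain
\begin{multline}\label{four}
\varepsilon^{-2}e^{\varphi(6\varepsilon)}I(6\varepsilon)+e^{\varphi(2/3)}I(2/3)\\
\le C_1\tau\varepsilon^{-2}e^{\varphi(\varepsilon)}I(3\varepsilon)+C_1\tau e^{\varphi(3/4)}I(1).
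\end{multline}
From \eqref{weight},
\[
\varphi(2/3)-\varphi(3/4)\ge\tau e^{-A}/12,\qquad\varphi(\varepsilon)-\varphi(6\varepsilon)\le\tau\ln6+1 .
\]
Take $\tau=C_2N$, with $C_2\ge e^A$ so large that $C_1\tau\exp(-\tau e^{-A}/12)\le e^{-N}$ for all $N\ge1$. Since $I(1)\le e^NI(2/3)$, the last term on the right of \eqref{four} is then at most the last term on the left. Dropping both leaves
\[
I(6\varepsilon)\le eC_1\tau6^\tau I(3\varepsilon)\le e^{CN}I(3\varepsilon),
\]
which is \eqref{u1} with $r=3\varepsilon$.

For $r\le1/2$, let $k\ge1$ be the least integer with $\frac23 2^{-k}\le r$, so that $2^k\le r^{-2}$. Using \eqref{u1} $k$ times, we find
\[
I(1)\le e^NI(2/3)\le e^{N+CNk}I(r).
\]
This gives \eqref{u2}.
\end{proof}

If $\ell\le1$ and $\overline{B_\ell(x_0)}\subset\Omega$, then $u(x_0+\ell x)$ solves \eqref{lame} with the coefficients $\mu(x_0+\ell x)$, $\lambda(x_0+\ell x)$ and $\ell^2\rho(x_0+\ell x)$. These still satisfy \eqref{coef}, so Proposition~\ref{unit} applies in $B_\ell(x_0)$. In particular, by \eqref{u2}, a solution vanishing near $x_0$ vanishes in $B_{2\ell/3}(x_0)$. Since $\Omega$ is connected, a nontrivial solution vanishes in no ball, and $m$ is finite.

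\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition~\ref{unit} in $B_{2R}$. Here
\[
N\le1+\ln\frac{\|u\|_{B_{2R}}}{\|u\|_{B_R}}\le1+\frac12\ln(1+e^{2m})\le3m_*,
\]
so \eqref{u2} gives \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition~\ref{unit} in $B_{3R/2}(x_0)$. Since $|x_0|\le R/2$, we have $B_{R/2}\subset B_R(x_0)$ and $B_{3R/2}(x_0)\subset B_{2R}$. By Theorem~\ref{thm1},
\[
N\le1+\ln\frac{\|u\|_{B_{2R}}}{\|u\|_{B_{R/2}}}\le Cm_*,
\]
so \eqref{u1} gives \eqref{double}.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

This appendix is not used in the proofs. It compares our statements with those printed in \cite{KLW}, which read
\begin{align}
\|u\|_{B_r}&\ge C(r/R)^{Cm}\|u\|_{B_{2R}\setminus B_R}&&\text{for }r\le R,\label{A1}\\
\|u\|_{B_{2r}(x_0)}&\le Ce^{Cm}\|u\|_{B_r(x_0)}&&\text{for }B_{2r}(x_0)\subset B_{R/2}.\label{A2}
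\end{align}
Theorem~\ref{thm2} gives \eqref{A2} whenever $m\ge0$. Theorem~\ref{thm1} gives \eqref{A1} whenever $m\ge1$ and $r\le R/2$, because then $r/(2R)\ge(r/R)^2$.

Some restrictions of this kind are necessary. To see this, take $\Omega=B_1$, $\mu=1$ and $\lambda=-1$, so that \eqref{lame} becomes $\Delta u+\rho u=0$.

First let $\rho=0$ and $u=\big(\mathrm{Re}\,(x_1+ix_2)^k\big)e_1$. Then
\[
\|u\|_{B_R}=(2^{2k+n}-1)^{-1/2}\|u\|_{B_{2R}\setminus B_R},
\]
so \eqref{A1} fails at $r=R$ for large $k$. Here $m=(k+n/2)\ln2$ and $\|u\|_{B_{2r}}=e^m\|u\|_{B_r}$. Hence the exponents in both theorems must grow linearly in $m$.

Next let $u=e^{-K|x|^2}e_1$ and $\rho=2nK-4K^2|x|^2$. For fixed $R$, the number $m$ is continuous in $K$, is positive at $K=0$, and tends to $-\infty$ as $K\to\infty$. When $m=0$, \eqref{A1} fails as $r\to0$. When $m\le-1$, \eqref{A2} fails because $Ce^{Cm}<1$ for every $C>0$.

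Finally, we always have $m\ge-C$. Consequently Theorem~\ref{thm2} gives \eqref{A2} for every $m$, once its constant is written as $C_1e^{C_2m}$. For the proof, fix $y$ with $|y|=1/2$. The function $v(x)=u(8R(x-y))$ is a solution in $B_{1/4}(y)$, with $8M_0$ in place of $M_0$. Apply Lemma~\ref{key} on this ball, with $\varepsilon=1/4$, $\tau=e^A$ and a fixed $\chi$ equal to $1$ on $B_{1/6}(y)$. The weights are bounded above and below there, and Lemma~\ref{cacc} controls $\nabla v$ on the support of $\nabla\chi$. We obtain
\[
\|v\|_{B_{1/8}(y)}\le C\|v\|_{B_{1/4}(y)\setminus B_{1/8}(y)} .
\]
This says that $\|u\|_{B_R}\le C\|u\|_{B_{2R}\setminus B_R}$, so $m\ge-\ln C$.

\begin{thebibliography}{99}

\bibitem{AM} G. Alessandrini and A. Morassi, \emph{Strong unique continuation for the Lam\'e system of elasticity}, Comm. Partial Differential Equations 26 (2001), 1787--1810.

\bibitem{AMRV} G. Alessandrini, A. Morassi, E. Rosset and S. Vessella, \emph{On doubling inequalities for elliptic systems}, arXiv:0810.0115.

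\bibitem{Ba} L. Bakri, \emph{Quantitative uniqueness for Schr\"odinger operator}, arXiv:1105.5247.

\bibitem{Ca} B. Cassano, \emph{Sharp exponential localization for solutions of the perturbed Dirac equation}, arXiv:1803.00603.

\bibitem{El} M. Eller, \emph{Carleman estimates for some elliptic systems}, J. Phys. Conf. Ser. 124 (2008), 012023.

\bibitem{En} A. Enblom, \emph{Hardy--Carleman type inequalities for Dirac operators}, arXiv:1503.06491.

\bibitem{Es} L. Escauriaza, \emph{Unique continuation for the system of elasticity in the plane}, Proc. Amer. Math. Soc. 134 (2006), 2015--2018.

\bibitem{KLW} H. Koch, C.-L. Lin and J.-N. Wang, \emph{Doubling inequalities for the Lam\'e system with rough coefficients}, Proc. Amer. Math. Soc. 144 (2016), 5309--5318. Statements are quoted from arXiv:1512.05613.

\bibitem{KT} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. 54 (2001), 339--360.

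\bibitem{LNUW} C.-L. Lin, G. Nakamura, G. Uhlmann and J.-N. Wang, \emph{Quantitative strong unique continuation for the Lam\'e system with less regular coefficients}, arXiv:1005.3382.

\bibitem{LNW} C.-L. Lin, G. Nakamura and J.-N. Wang, \emph{Optimal three-ball inequalities and quantitative uniqueness for the Lam\'e system with Lipschitz coefficients}, Duke Math. J. 155 (2010), 189--204.

\bibitem{LW} C.-L. Lin and J.-N. Wang, \emph{Strong unique continuation for the Lam\'e system with Lipschitz coefficients}, Math. Ann. 331 (2005), 611--629.

\bibitem{Yu} H. Yu, \emph{Three spheres inequalities and unique continuation for a three-dimensional Lam\'e system of elasticity with $C^1$ coefficients}, arXiv:0811.1262.

\end{thebibliography}

\end{document}
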